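\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The sharp regularity for global well posedness and scattering
of elliptic and non-elliptic derivative nonlinear Schr\"odinger
equations with small data}
\author{Claude}
\date{Autonomous unpublished manuscript}
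\maketitle

\begin{abstract}
We determine the Besov spaces $B^s_{2,q}(\R^n)$, $n\ge2$, in which all
derivative nonlinear Schr\"odinger equations of a given degree are
globally well posed and scatter for small data. The signature of the
linear part is arbitrary. For polynomial nonlinearities with terms of
degrees $3,\dots,M+1$, the critical Sobolev space $H^{1+n/2-1/M}$ is
reached whenever $M\ge3$, and the optimal summation index is $q=M$.
For cubic nonlinearities the optimal space is $B^{(n+1)/2}_{2,1}$, also
in two dimensions, and the critical Sobolev space fails. Beyond these
thresholds a generic equation exhibits norm inflation. Smooth
nonlinearities and homogeneous spaces are covered as well. The main
tools are maximal function and smoothing estimates with moving weights.
\end{abstract}

\section{Introduction}

This paper is concerned with small solutions of the derivative
nonlinear Schr\"odinger equation
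\begin{align}
\ii u_t+\Delta_\pm u=F(u,\bar u,\nabla u,\nabla\bar u),\quad
u(0,x)=u_0(x), \label{NLS}
\end{align}
on $\R\times\R^n$, $n\ge2$. Here $u$ takes complex values,
$\Delta_\pm=\sum_{j=1}^n\varepsilon_j\partial_j^2$ with arbitrary signs
$\varepsilon_j=\pm1$, and we abbreviate the right hand side to $F[u]$.
The basic nonlinearities are the polynomials
\begin{align}
F(z)=\sum_{m+1\le|\alpha|\le M+1}c_\alpha z^\alpha,\quad
z\in\C^{2n+2},\quad c_\alpha\in\C. \label{poly}
\end{align}

Earlier global results can be grouped by the way in which the lost
derivative is recovered. Energy methods apply to the elliptic equation
under structural conditions on $F$ or decay conditions on $u_0$; see
Klainerman and Ponce \cite{KP}, Chihara \cite{Chi}, and Ozawa and Zhai
\cite{OZ}.

A second approach, due to Kenig, Ponce and Vega \cite{KPV1,KPV2},
pairs local smoothing with a maximal function estimate. B.~Wang
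\cite{W08} made it global in time. For $m\ge2+4/n$ he obtained global
solutions for small data in $B^s_{2,1}$, $s>n/2+3/2$, and in $H^s$ if
in addition $s+1/2\in\mathbb N$. For $n=2$ he also assumed smallness in
$\dot H^{-1/2}$, and scattering was proved for $n\ge3$. He left open
whether the scaling index $1+n/2-1/M$ can be attained. Using
anisotropic spaces as in Ionescu and Kenig \cite{IK}, B.~Wang and
Y.~Wang \cite{WW} reached $B^{n/2+1}_{2,1}$, and the scale invariant
spaces $\dot B^s_{2,1}$ for two families of homogeneous nonlinearities.
They assumed $m\ge2$ for $n\ge3$ and $m\ge3$ for $n=2$, and recorded the
problem in critical Sobolev spaces as unsolved. In the two-dimensional
cubic case the required maximal function estimate is false. There Guo
\cite{Guo} treated the elliptic equation with
$F=|u|^2a\cdot\nabla u+u^2b\cdot\nabla\bar u$ in $\dot B^{1/2}_{2,1}$,
at the price of one angular derivative. For modulation spaces see
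\cite{WHH,W13}. Critical Sobolev spaces were reached for nonlinearities
depending only on $\bar u$ by Hirayama \cite{Hir}, for a class of
one-dimensional equations by Pornnopparath \cite{Por}, and for
Schr\"odinger maps in \cite{BIKT}.

The third approach rests on bilinear $L^2$ estimates. Planchon and Vega
\cite{PV} derived them from local conservation laws. Ifrim and Tataru
\cite{IT} and Ifrim, Pineau and Tataru \cite{IPT} developed this idea
for quasilinear equations; see \cite{SZZ} for a related div-curl method.
For \eqref{NLS} with a smooth $F$ vanishing to third order,
\cite{IT,IPT} give global solutions and scattering in $H^s$ for
$s>(n+3)/2$ if $n\ge3$. If $n=2$ they need $s\ge3$, or $s>5/2$ together
with a conservative condition. These indices drop by one when $F$ is at
most quadratic in the gradient. In the elliptic case, Bejenaru
\cite{Bej} recently constructed a resolution space which inherits the
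bilinear estimate and whose dual controls the Duhamel term, and applied
it to nonlinearities with a null structure.

In the opposite direction, Mizohata \cite{Miz} showed that a linear
equation with a first order term is well posed only if certain line
integrals of the coefficient are bounded. Nonlinear versions of this
obstruction on $\R$ are due to Christ \cite{Chr} and to Kondo and
Okamoto \cite{KO}.

\subsection{Main results}

The threshold turns out to depend on the degree of $F$ in the gradient.
Let $2\le m\le M\le\infty$, $m<\infty$ and $1\le d\le M+1$. For
$M<\infty$, let $\mathcal F(m,M,d)$ consist of the polynomials
\eqref{poly} of degree at most $d$ in $(\nabla u,\nabla\bar u)$. For
$M=\infty$, let it consist of the $C^\infty$ functions of
$(u,\nabla u)\in\C^{n+1}$ which vanish to order $m+1$ at the origin and
which, if $d<\infty$, are polynomials of degree at most $d$ in
$(\nabla u,\nabla\bar u)$. Put
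\begin{align}
(r,\kappa)=\begin{cases}(0,M),&d=1,\\ (1,\max(d-1,2)),&d\ge2,\end{cases}
\qquad
q_\kappa=\begin{cases}\kappa,&3\le\kappa<\infty,\\ 1,&\kappa=2,\infty,
\end{cases} \label{indices}
\end{align}
and $s^*=r+n/2-1/\kappa$. Our condition on the regularity is
\begin{align}
s>s^*,\qquad\text{or}\qquad s=s^*\ \text{ and }\ q\le q_\kappa.
\label{cond}
\end{align}
The class of all polynomials \eqref{poly} corresponds to $d=M+1$, for
which $\kappa=M$ and $s^*=1+n/2-1/M$. We write
$S(t)=e^{\ii t\Delta_\pm}$. The solution space $\X$ associated with a
data space $E$ is defined in Section \ref{sec-X}.

\begin{thm}\label{GWP}
Let $n\ge2$, $F\in\mathcal F(m,M,d)$ and $1\le q<\infty$. Assume
\eqref{cond} and put $E=B^s_{2,q}$. There is $\delta>0$ such that for
$\|u_0\|_E\le\delta$, Eq.~\eqref{NLS} has a unique global solution
$u\in\X\subset C(\R,E)$. It depends Lipschitz continuously on $u_0$,
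satisfies $\|u\|_\X\lesssim\|u_0\|_E$, and agrees with any solution in
$C([0,T],H^\infty)$ having the same data. The limits
$u_\pm=\lim_{t\to\pm\infty}S(-t)u(t)$ exist in $E$. Moreover, the
scattering operator $u_-\mapsto u_+$ is a well defined Lipschitz map
from $\{\|u_-\|_E\le\delta\}$ into $E$.
\end{thm}

For polynomials the assumption on the low frequencies can be relaxed.

\begin{thm}\label{GWP-hom}
Let $n\ge2$ and $2\le m\le M<\infty$. The conclusions of Theorem
\ref{GWP} also hold in the following cases.

{\rm (i)} $F,s,q$ are as in Theorem \ref{GWP}, and
$E=\dot H^{s_m}\cap\dot B^s_{2,q}$ with $s_m=n/2-2/m$.

{\rm (ii)} $F$ is a homogeneous polynomial of degree $M+1$, each of its
monomials has exactly one differentiated factor, and
$E=\dot B^{n/2-1/M}_{2,q}$ with $1\le q\le q_M$.

{\rm (iii)} $F$ is a homogeneous polynomial of degree $M+1$ in
$(\nabla u,\nabla\bar u)$ alone, and $E=\dot B^{1+n/2-1/M}_{2,q}$ with
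$1\le q\le q_M$. Here functions of $x$ are taken modulo constants, that
is, \eqref{NLS} is regarded as an equation for $\nabla u$.
\end{thm}

Neither \eqref{cond} nor the condition $m\ge2$ can be weakened. Below,
``entire'' refers to the $2n+2$ arguments of $F$; for $M<\infty$ every
member of $\mathcal F(m,M,d)$ is entire.

\begin{thm}\label{ILL}
Let $n\ge2$, $s>r$, $1\le q\le\infty$, and assume that \eqref{cond}
fails. The entire functions in $\mathcal F(m,M,d)$ contain a proper
real linear subspace such that every entire $F\in\mathcal F(m,M,d)$
outside it has the following property. For each $\eta>0$ there are
$t_*\in(0,\eta)$ and a solution $u\in C([0,t_*],H^\infty)$ of
\eqref{NLS} with
\begin{align}
\|u(0)\|_{B^s_{2,q}}<\eta,\qquad\|u(t_*)\|_{B^s_{2,q}}>1/\eta.
\label{inflation}
\end{align}
If $m=1$ is allowed in the definition of the class, the same is true
for all $s>r$ and all $q$.
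\end{thm}

Taking $d=M+1$ and $q=2$, we answer the question of \cite{W08}.

\begin{cor}\label{Sob}
Let $n\ge2$, $2\le m\le M<\infty$ and $s>1$. The conclusions of Theorem
\ref{GWP} hold in $H^s$ for every $F$ of the form \eqref{poly} if and
only if
\[
s\ge1+\frac n2-\frac1M\quad(M\ge3),\qquad\qquad s>\frac{n+1}2\quad(M=2).
\]
\end{cor}

Let us describe the proof of Theorem \ref{GWP}. The classical norms
$L^2_{x_1}L^\infty_{x',t}$ and $L^\infty_{x_1}L^2_{x',t}$ can be
expressed by means of an integrable weight $\rho(x_1)$. The first one
says that $|u|^2\le\rho$ for some $\rho$, and the second one says that
$\iint\rho|u|^2$ is bounded for every $\rho$. We let $\rho$ move in time
with bounded speed. The maximal function estimate then holds in every
dimension, since the mass density of $u$, averaged in $x_1$ and
integrated in $x'$, is such a weight. The smoothing estimate survives
for waves that are faster than the weight. This gives spaces $X_\lambda$
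with a lossless bilinear estimate, and the nonlinear problem reduces to
the elementary sum in Lemma \ref{trace}, which produces the index
$q_\kappa$.

\subsection{Remarks on main results}

The largest spaces allowed by \eqref{cond} are $B^{1+n/2-1/M}_{2,M}$ for
\eqref{poly} with $M\ge3$, $B^{(n+1)/2}_{2,1}$ for every smooth $F$ with
$d=2$ or $3$, and $B^{n/2+1}_{2,1}$ for an arbitrary smooth $F$. In
particular, the two-dimensional cubic equation is solved in
$B^{3/2}_{2,1}(\R^2)$ with no structural, angular or decay assumption.
Theorem \ref{GWP-hom} contains the scale invariant results of
\cite{WW}, extends them to $\dot H^s$ for $M\ge3$ and to $n=M=2$, and
removes the angular derivative from the result of \cite{Guo} quoted
above.

The case $d=2$ of Theorem \ref{ILL} shows that the condition
$s>(n+1)/2$ in \cite{IT,IPT}, for nonlinearities at most quadratic in
the gradient, cannot be weakened even to $s\ge(n+1)/2$. Those papers
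conjecture sharpness for generic quasilinear equations; our result
concerns constant metrics only.

The sharpness statement is about classes of equations. An individual
$F$, for example one with a null structure, may be well posed below the
threshold. We do not discuss $n=1$, norm inflation for $s\le r$, or
uniqueness in the whole of $C(\R,E)$.

Several ideas below come from earlier work. The identity behind
Proposition \ref{smooth} is the interaction Morawetz identity of
\cite{PV}, with one of the two solutions replaced by an abstract weight.
The use of translated products to measure source terms comes from
\cite{IT}. The scheme ``bilinear estimate plus duality'' is that of
\cite{Bej}; our space is different and does not depend on the signature.
Smooth nonlinearities are handled by Meyer's telescoping argument
\cite{Mey}. Section \ref{sec-ill} combines Mizohata's amplification
mechanism \cite{Miz,Chr} with shrinking analytic weights as in
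\cite{Che}.

\subsection{Notations}

The letters $\lambda,N,K$ denote elements of $2^{\mathbb Z}$, and
$x=(x_1,x')$, $D=-\ii\nabla$,
$H^\infty=\bigcap_kH^k$. A norm $\|\cdot\|_{L^p}$ is taken over
$\R^{1+n}$, while $\|\cdot\|_2$ and
$\langle f,g\rangle=\int f\bar g\,dx$ refer to $L^2(\R^n)$.
Convolutions act on spatial variables. For $t_0\in[-\infty,\infty]$ we
put
\[
\A f(t)=\A_{t_0}f(t)=\int_{t_0}^tS(t-\tau)f(\tau)\,d\tau .
\]
All estimates are uniform in $t_0$.

Fix a radial $\psi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for
$|\xi|\le1$. We write $u_{\le N}=\psi(D/N)u$ and
$u_N=P_Nu=u_{\le N}-u_{\le N/2}$. A function \emph{has frequency
$\lambda$} if its spatial Fourier transform is supported in
$\{\lambda/4\le|\xi|\le4\lambda\}$. The range of
$\tilde P_\lambda=P_{\lambda/2}+P_\lambda+P_{2\lambda}$ has frequency
$\lambda$, and $\tilde P_\lambda P_\lambda=P_\lambda$.

\subsection{Besov spaces}

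For $\sigma,s\ge0$, $1\le\tilde q,q<\infty$ and a sequence $a=(a_N)$,
put
\begin{align}
\|a\|_\e=\|(N^\sigma a_N)_{N\le1}\|_{\ell^{\tilde q}}
+\|(N^sa_N)_{N>1}\|_{\ell^q},\qquad
\|f\|_E=\big\|(\|f_N\|_2)_N\big\|_\e , \label{E}
\end{align}
where $f=\sum_Nf_N$. The choices $(\sigma,\tilde q)=(0,2)$, $(s_m,2)$
and $(s,q)$ give $B^s_{2,q}$, $\dot H^{s_m}\cap\dot B^s_{2,q}$ (for
$s>s_m$) and $\dot B^s_{2,q}$, respectively. As the weight in \eqref{E}
is nondecreasing, the shift $a\mapsto(a_{2^jN})_N$ has norm $O(1+j)$ on
$\e$ for $j\ge0$. Each fixed shift with $j<0$ is bounded too. Hence
\begin{align}
\Big\|\Big(\sum_{N\gtrsim\lambda}(\lambda/N)^{(n-1)/2}a_N\Big)_\lambda
\Big\|_\e\lesssim\|a\|_\e. \label{shift}
\end{align}

Section \ref{sec-max} contains the maximal function estimate. In Section
\ref{sec-lin} we prove the smoothing estimate and construct $\X$.
Theorems \ref{GWP} and \ref{GWP-hom} are proved in Section
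\ref{sec-gwp}, and Theorem \ref{ILL} in Section \ref{sec-ill}.

\section{Estimates for the maximal function}\label{sec-max}

\subsection{Moving weights}

\begin{defn}
Let $\mu>0$, let $\rho:\R^2\to[0,\infty)$ be measurable, and put
$\mathsf R(t,y)=\int_{-\infty}^y\rho(t,z)\,dz$. We call $\rho$ a
$\mu$-weight of size $A$ if $\int\rho(t,y)\,dy\le A$ for all $t$, and
there is $h\ge0$ with $\int_\R h\le A$ such that, for all $y,z$ and
$t'<t$,
\begin{align}
\rho(t,y)&\le(1+\mu|y-z|)^2\rho(t,z), \label{W1}\\
|\mathsf R(t,y)-\mathsf R(t',y)|&\le\int_{t'}^t
\big(\mu\rho(\tau,y)+h(\tau)\big)\,d\tau. \label{W2}
\end{align}
\end{defn}

By \eqref{W1} we have $\rho\le\mu A/2$. A $\mu$-weight is also a
$\mu'$-weight of the same size for $\mu'\ge\mu$. The class is invariant
under translations in $y$. It is closed under positive linear
combinations, series and integrals, and the sizes add accordingly.

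Let $C_0\ge1$ be the constant fixed in Proposition \ref{max}. We denote
by $\|u\|_{\max,\lambda}$ the infimum of the numbers $A^{1/2}$ for which
there are $C_0\lambda$-weights $\rho_1,\dots,\rho_n$ of size $A$ with
\begin{align}
|u(t,x)|^2\le\lambda^{n-1}\rho_j(t,x_j),\quad j=1,\dots,n. \label{maxdef}
\end{align}
The inequalities $|\sum u_i|^2\le(\sum c_i)\sum|u_i|^2/c_i$, $c_i>0$,
and $|k*u|^2\le\|k\|_{L^1(\R^n)}\,|k|*|u|^2$ show that this is a
countably subadditive norm, on which convolution with $k$ has norm at
most $\|k\|_{L^1(\R^n)}$.

\subsection{Time-global estimate}

In the next two propositions $u\in C(\R,L^2)$ and
$f\in L^1_{\rm loc}(\R,L^2)$ have frequency $\lambda$ and satisfy
$\ii u_t+\Delta_\pm u=f$. Thus $u$ is locally absolutely continuous with
values in every $H^k$, and
\begin{align}
\partial_t|u|^2+2\sum_j\varepsilon_j\partial_j\im(\bar u\partial_ju)
=2\im(\bar uf). \label{mass}
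\end{align}
We write
\[
\mathcal E(u,f)=\|u\|_{L^\infty_tL^2_x}^2
+\sup_{z\in\R^n}\|u(t,x)f(t,x-z)\|_{L^1}.
\]

\begin{prop}\label{max}
If $C_0=C_0(n)$ is large enough, then
$\|u\|_{\max,\lambda}^2\lesssim\mathcal E(u,f)$.
\end{prop}

\pf We construct $\rho_1$; the other weights are obtained in the same
way. With $y=x_1$, put
\[
\mathsf m=\int|u|^2dx',\quad
\mathsf p=2\varepsilon_1\im\int\bar u\partial_1u\,dx',\quad
\mathsf g=2\im\int\bar uf\,dx'.
\]
By \eqref{mass}, $\mathsf m_t+\mathsf p_y=\mathsf g$. Let
$k_\lambda(y)=\pi^{-1}\lambda/(1+\lambda^2y^2)$ be the Poisson kernel
and $\rho=k_\lambda*\mathsf m$. Then $\int\rho\,dy=\|u(t)\|_2^2$. Since
$k_\lambda(y)\le(1+\lambda|y-z|)^2k_\lambda(z)$, \eqref{W1} holds for
$\mu\ge\lambda$.

Both $u$ and $\lambda^{-1}\partial_1u$ are convolutions in $y$ of $u$
with kernels of size $O(k_\lambda)$. The Cauchy--Schwarz inequality and
Bernstein's inequality in $x'$ therefore give
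\[
\mathsf m+\lambda^{-1}|\mathsf p|\lesssim\rho,\qquad
|u|^2\lesssim\lambda^{n-1}\mathsf m\lesssim\lambda^{n-1}\rho .
\]
Because $k_\lambda*k_\lambda=k_{\lambda/2}\le2k_\lambda$, we have
$k_\lambda*\rho\le2\rho$. It follows that
\[
|\partial_t\mathsf R|\le|k_\lambda*\mathsf p|+\int|\mathsf g|\,dy
\le C_0\lambda\rho+2\int|uf|\,dx .
\]
So $\rho$ is a $C_0\lambda$-weight of size $2\mathcal E(u,f)$, and a
constant multiple of it satisfies \eqref{maxdef}. \epf

\section{Smooth effects and resolution spaces}\label{sec-lin}

\subsection{Smooth effect along moving weights}

Let $\Theta_{j,\pm}$, $1\le j\le n$, be Fourier multipliers with sum $I$
whose symbols are smooth on $\R^n\setminus\{0\}$, homogeneous of degree
zero, and supported in $\{\pm\xi_j\ge|\xi|/(2\sqrt n)\}$. For a small
constant $c_0>0$ we define
\[
\|u\|_{{\rm sm},\lambda}=\max_{j,\pm}\sup_\rho\,
\lambda^{1/2}\|\rho(t,x_j)^{1/2}\Theta_{j,\pm}u\|_{L^2},
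\]
where $\rho$ runs over the $c_0\lambda$-weights of size $1$.

\begin{prop}\label{smooth}
If $c_0=c_0(n)$ is small enough, then
$\|u\|_{{\rm sm},\lambda}^2\lesssim\mathcal E(u,f)$.
\end{prop}

\pf We consider $v=\Theta_{1,+}u$; the other cases differ only by the
index and a sign. Put $g=\Theta_{1,+}f$ and $\mu=c_0\lambda$. At
frequency $\lambda$, $\Theta_{1,+}$ is a convolution with a kernel of
bounded $L^1$ norm, so $\mathcal E(v,g)\lesssim\mathcal E(u,f)$.

On the support of $\hat v$ we have $2c_1\lambda\le\xi_1\le4\lambda$,
where $c_1=1/(16\sqrt n)$. Choose $0\le\chi\in C_c^\infty(\R)$ with
$\chi(\zeta)=\zeta-c_1$ on $[2c_1,4]$. Then
$D_1v=c_1\lambda v+\lambda\chi(D_1/\lambda)v$. Fix $t$. By \eqref{W1},
$\rho(t,\cdot)$ either vanishes identically or is positive and satisfies
\[
\big|(\rho(t,y)/\rho(t,z))^{1/2}-1\big|\le\mu|y-z| .
\]
In the second case the operator
$\rho^{1/2}\chi(D_1/\lambda)\rho^{-1/2}-\chi(D_1/\lambda)$ has a kernel
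bounded by $\lambda|\check\chi(\lambda(y-z))|\,\mu|y-z|$. Its norm on
$L^2$ is thus $O(c_0)$. Since $\chi(D_1/\lambda)\ge0$, we obtain in both
cases
\begin{align}
\int\rho\,\im(\bar v\partial_1v)\,dx=\re\langle\rho D_1v,v\rangle
\ge(c_1-Cc_0)\lambda\int\rho|v|^2dx. \label{Garding}
\end{align}
Multiplying \eqref{mass} for $v$ by $\mathsf R(t,x_1)\in[0,1]$, we get
for almost every $t$
\[
\frac d{dt}\int\mathsf R|v|^2dx=\int\mathsf R_t|v|^2dx
+2\varepsilon_1\int\rho\,\im(\bar v\partial_1v)\,dx
+2\int\mathsf R\,\im(\bar vg)\,dx .
\]
We integrate over $[-T,T]$ and use $|\mathsf R_t|\le\mu\rho+h$ and
\eqref{Garding}. This yields
\[
(2c_1-Cc_0)\lambda\int_{-T}^T\!\int\rho|v|^2dx\,dt
\le2\|v\|_{L^\infty_tL^2_x}^2+2\|vg\|_{L^1}.
\]
The left hand side is finite because $\rho$ is bounded. It remains to
take $c_0$ small and let $T\to\infty$. \epf

\subsection{Dyadic spaces}

Let $X_\lambda$ be the space of functions $u$ of frequency $\lambda$
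such that $S(-t)u(t)$ belongs to $C([-\infty,\infty],L^2)$ and
\[
\|u\|_{X_\lambda}=\|u\|_{L^\infty_tL^2_x}
+\lambda^{-(n-2)/4}\|u\|_{L^4}+\|u\|_{\max,\lambda}
+\|u\|_{{\rm sm},\lambda}<\infty .
\]
It is complete by countable subadditivity of the norm. For source terms
we use
\[
\|f\|_{Y_\lambda}=\sup\{\|fv\|_{L^1}:\ \|v\|_{X_\lambda}\le1\},
\]
which is monotone in $|f|$. Both norms are invariant under spatial
translations, and convolution with $k$ is bounded on both by
$\|k\|_{L^1(\R^n)}$. By Bernstein's and H\"older's inequalities,
\begin{align}
\|u\|_{L^p}&\lesssim\lambda^{n/2-(n+2)/p}\|u\|_{X_\lambda},\quad
4\le p\le\infty, \label{Lp}\\
\|f\|_{Y_\lambda}&\lesssim\min\big(\lambda^{(n-2)/4}\|f\|_{L^{4/3}},\
\lambda^{n/2}\|f\|_{L^1}\big). \label{Ytriv}
\end{align}

\begin{lem}\label{bil}
For all $N$ and $K$,
\[
\|uv\|_{L^2}\lesssim N^{-1/2}K^{(n-1)/2}\|u\|_{X_N}\|v\|_{X_K}.
\]
\end{lem}

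\pf Assume first that $C_0K\le c_0N$. Then the weights in
\eqref{maxdef} for $v$ are $c_0N$-weights. We write
$u=\sum\Theta_{j,\pm}u$ and use the $j$-th weight in the product
$v\,\Theta_{j,\pm}u$, which gives the estimate. If $K\sim N$, we place
both factors in $L^4$. If $K\gg N$, we exchange $u$ and $v$ and note
that $K^{-1/2}N^{(n-1)/2}\le N^{-1/2}K^{(n-1)/2}$. \epf

\begin{prop}\label{lin}
For $\varphi\in L^2(\R^n)$ and $f\in L^{4/3}$,
\[
\|S(t)P_\lambda\varphi\|_{X_\lambda}\lesssim\|P_\lambda\varphi\|_2,
\qquad
\|\A P_\lambda f\|_{X_\lambda}\lesssim\|P_\lambda f\|_{Y_\lambda}.
\]
\end{prop}

\pf For every signature, $\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-n/2}$.
Hence the Strichartz estimates \cite{KT} hold: with $p=2n/(n-1)$, the
function $u=S(t)\varphi-\ii\A g$ satisfies
\[
\|u\|_{L^\infty_tL^2_x\cap L^4_tL^p_x}\lesssim
\|\varphi\|_2+\|g\|_{L^{4/3}_tL^{p'}_x},
\]
and $S(-t)u(t)\in C([-\infty,\infty],L^2)$.

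{\it Step} 1. Let $\varphi$ and $g\in L^{4/3}$ have frequency $\lambda$.
By the above and Bernstein's inequality, the first two terms of
$\|u\|_{X_\lambda}$ are bounded by the right hand side of
\begin{align}
\|u\|_{X_\lambda}\lesssim\|\varphi\|_2
+\lambda^{(n-2)/4}\|g\|_{L^{4/3}}. \label{step1}
\end{align}
Since $\mathcal E(u,g)\le\|u\|_{L^\infty_tL^2_x}^2
+\|u\|_{L^4}\|g\|_{L^{4/3}}$, Propositions \ref{max} and \ref{smooth}
give the rest of \eqref{step1}. This proves the first assertion.

{\it Step} 2. Let $g=P_\lambda f$ and $u=-\ii\A g$. By Step 1,
$u\in X_\lambda$, and for each $t$,
\[
\|u(t)\|_2^2\le\iint|g(\tau)|\,|S(\tau-t)u(t)|\,dx\,d\tau
\lesssim\|g\|_{Y_\lambda}\|u(t)\|_2 .
\]
For $G\in L^{4/3}$ we interchange the time integrations, separate
$\tau>t_0$ from $\tau<t_0$, and apply \eqref{step1}:
\[
\Big|\int\langle u,G\rangle dt\Big|
\le\sum_\pm\|g\,\A_{\pm\infty}\tilde P_\lambda G\|_{L^1}
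\lesssim\lambda^{(n-2)/4}\|g\|_{Y_\lambda}\|G\|_{L^{4/3}} .
\]
Thus the first two terms of $\|u\|_{X_\lambda}$ are
$O(\|g\|_{Y_\lambda})$. By translation invariance,
$\mathcal E(u,g)\lesssim\|g\|_{Y_\lambda}^2
+\|u\|_{X_\lambda}\|g\|_{Y_\lambda}$. Propositions \ref{max} and
\ref{smooth} now imply
\[
\|u\|_{X_\lambda}^2\lesssim\|g\|_{Y_\lambda}^2
+\|u\|_{X_\lambda}\|g\|_{Y_\lambda}.
\]
As $\|u\|_{X_\lambda}<\infty$, the second assertion follows. \epf

\subsection{The resolution space}\label{sec-X}

Given $E$ as in \eqref{E}, let $\X$ be the Banach space of the functions
$u=\sum_Nu_N$ for which the first of the norms
\[
\|u\|_\X=\big\|(\|u_N\|_{X_N})_N\big\|_\e,\qquad
\|f\|_\Y=\big\|(\|f_N\|_{Y_N})_N\big\|_\e
\]
is finite. We call $u\in\X$ \emph{simple} if only finitely many $u_N$
are nonzero. Since $q,\tilde q<\infty$, the simple functions
$u^{(j)}=\sum_{2^{-j}\le N\le2^j}u_N$ converge to $u$ in $\X$. In
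particular, $S(-t)u(t)\in C([-\infty,\infty],E)$ for every $u\in\X$.
Interpreting $\A f$ as $\sum_N\A f_N$, we get from Proposition \ref{lin}
\begin{align}
\|S(t)\varphi\|_\X\lesssim\|\varphi\|_E,\qquad
\|\A f\|_\X\lesssim\|f\|_\Y\quad(f\in L^{4/3}). \label{linX}
\end{align}

\section{Proof of Theorems \ref{GWP} and \ref{GWP-hom}}\label{sec-gwp}

\begin{lem}\label{trace}
For an integer $l\ge2$ and a nonnegative sequence $(\beta_K)$,
\[
\Gamma_l(\beta):=\sum_{K_1\ge\dots\ge K_l}(K_1K_2)^{-1/2}
\beta_{K_1}\cdots\beta_{K_l}
\lesssim\|(K^{-1/l}\beta_K)_K\|_{\ell^{q_l}}^l .
\]
\end{lem}

\pf This is clear for $l=2$, where $q_l=1$. For $l\ge3$ put
$c_K=K^{-1/l}\beta_K$. The summand equals
\[
(K_2/K_1)^{1/2-1/l}\prod_{i=3}^l(K_i/K_2)^{1/l}\prod_{i=1}^lc_{K_i}.
\]
We fix the ratios $K_i/K_2$ and sum over $K_2$ by H\"older's inequality.
The remaining sums over the ratios are convergent geometric series.
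\epf

If $u$ is simple, then $u$ and $\nabla u$ belong to $L^4\cap L^\infty$,
so that $F[u]\in L^{4/3}$.

\begin{prop}\label{nonlin}
Let $F$ and $E$ be as in Theorem \ref{GWP} or Theorem \ref{GWP-hom}. If
$u,v$ are simple and $\|u\|_\X,\|v\|_\X\le\varrho\le R$, then
\begin{align}
\|F[u]-F[v]\|_\Y\le C_R\,\varrho^2\|u-v\|_\X. \label{NL}
\end{align}
\end{prop}

\pf For a nonnegative sequence with $\|a\|_\e\lesssim1$ we write
\[
b_K=K^{n/2}a_K,\qquad\beta_K=K^rb_K1_{K>1}.
\]
In Theorem \ref{GWP} and Theorem \ref{GWP-hom}(i) we have
$\sigma\le s_m$, and $K^{-1/\kappa}\beta_K=K^{s^*}a_K$ for $K>1$. So
\eqref{cond} gives
\begin{align}
b_K\lesssim K^{2/m}\quad(K\le1),\qquad
\|(K^{-1/l}\beta_K)\|_{\ell^{q_l}}\lesssim1\quad(2\le l\le\kappa).
\label{env}
\end{align}
Indeed, for $l<\kappa$ the last sequence decays geometrically. In
particular, $\sum_Kb_K\lesssim1$ if $r=1$ or $\kappa=\infty$.

{\it Step} 1. Let $F$ be a polynomial. By multilinearity it suffices to
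show
\begin{align}
\Big\|\prod_{i=0}^k\partial^{\alpha_i}u^i\Big\|_\Y\lesssim1
\label{multi}
\end{align}
for simple $u^i$ with $\|u^i\|_\X\le1$, where $k+1$ is the degree of a
monomial of $F$, $|\alpha_i|\le1$, and $\nu=\sum|\alpha_i|$ is its
degree in the gradient. Any factor may be conjugated; this will not
affect the argument. Put $a_N=\max_i\|u^i_N\|_{X_N}$.

We decompose each factor dyadically. Let $\Pi$ be one of the resulting
products, with frequencies $N\ge K_1\ge\dots\ge K_k$. Then
$P_\lambda\Pi=0$ unless $\lambda\lesssim N\lesssim\max(\lambda,K_1)$.
The derivatives contribute at most $N\mathsf d$, where
\[
\mathsf d=K_1\cdots K_{\nu-1}\quad(\nu\ge1),\qquad
\mathsf d=N^{-1}\quad(\nu=0).
\]
Let $\|v\|_{X_\lambda}\le1$. To estimate $\|\Pi v\|_{L^1}$ we place the
factors of frequencies $K_3,\dots,K_k$ in $L^\infty$. We apply Lemma
\ref{bil} to the pair $(N,K_2)$ and to the pair $(\lambda,K_1)$. For the
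latter both orders are available, and since $N\sim\lambda$ or
$N\sim K_1$,
\[
\min\big(\lambda^{-1/2}K_1^{(n-1)/2},\,K_1^{-1/2}\lambda^{(n-1)/2}\big)
\lesssim(\lambda/N)^{(n-1)/2}N^{-1/2}K_1^{(n-1)/2}.
\]
Consequently
\[
\|P_\lambda\Pi\|_{Y_\lambda}\lesssim\|\Pi\|_{Y_\lambda}\lesssim
(\lambda/N)^{(n-1)/2}a_N\;\mathsf d\,(K_1K_2)^{-1/2}\prod_{i=1}^kb_{K_i}.
\]
In view of \eqref{shift}, \eqref{multi} follows once we prove, uniformly
in $N$,
\begin{align}
\sum_{N\ge K_1\ge\dots\ge K_k}\mathsf d\,(K_1K_2)^{-1/2}
\prod_{i=1}^kb_{K_i}\lesssim1. \label{Miz}
\end{align}

In Theorem \ref{GWP-hom}(ii) and (iii) this sum is at most $\Gamma_M(b)$
and $\Gamma_M((Kb_K))$, respectively, and Lemma \ref{trace} applies
directly. In the other cases we use \eqref{env} and $m\le k\le M$,
$\nu\le d$. Let $l$ be the number of indices $i$ with $K_i>1$.

{\it Case} 1. $l=0$. We have $\mathsf d\le\max(1,N^{-1})$. Since
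$2(k-1)/m\ge1$, we can sum successively over $K_k,\dots,K_2$. What
remains is at most a constant times
\[
\max(1,N^{-1})\sum_{K_1\le\min(N,1)}K_1^{-1+2k/m}\lesssim1 .
\]

{\it Case} 2. $l=1$. Now $\mathsf d\le K_1^r$. The sum over
$K_2,\dots,K_k\le1$ is bounded as in Case 1, and
$\sum K_1^{-1/2}\beta_{K_1}\lesssim1$ by \eqref{env}.

{\it Case} 3. $l\ge2$. Put $l'=\min(l,\kappa)\ge2$. If $r=0$, then
$\mathsf d\le1$, and $l'=l$ because $k\le M=\kappa$. If $r=1$, then
$\nu-1\le\kappa$, so $\mathsf d\le K_1\cdots K_{l'}$. In both cases the
factors $b_{K_i}$ with $i>l'$ are summable. The contribution is
therefore $O(\Gamma_{l'}(\beta))=O(1)$ by Lemma \ref{trace} and
\eqref{env}.

This proves \eqref{Miz}, and hence \eqref{NL} for polynomials.

{\it Step} 2. Let $M=\infty$, so that $\sigma=0$, $s\ge1$ and
$\sum b_K\lesssim1$. Step 1 applies to the Taylor polynomial of $F$ of
degree four. We may thus assume that $F$ vanishes to fifth order.

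Let $H[z]$ be a smooth function of $(z,\nabla z)$, $z\in\C^2$, which
vanishes to fifth order and has degree at most $d$ in the gradient. We
claim that
\begin{align}
\|H[z]\|_\Y\lesssim1\quad\text{for simple $z=(z^1,z^2)$ with }
\|z^1\|_\X,\|z^2\|_\X\le1, \label{claim}
\end{align}
with a constant depending on finitely many derivatives of $H$ on a fixed
compact set. To deduce \eqref{NL}, take
$H[z]=\varrho^{-5}\partial_\tau F[\varrho(z^1+\tau z^2)]|_{\tau=0}$.
For $\varrho\le R$ these functions form a bounded family in
$C^\infty_{\rm loc}$, and
\[
F[u]-F[v]=\varrho^4\|u-v\|_\X\int_0^1
H\Big[\frac{v+\theta(u-v)}\varrho,\frac{u-v}{\|u-v\|_\X}\Big]d\theta .
\]
It remains to prove \eqref{claim}. Put $a_N=\max_i\|z^i_N\|_{X_N}$.

We begin with the output frequencies $\lambda\le1$. By \eqref{Lp} and
\eqref{env},
\begin{align}
\|z\|_{L^p}\lesssim1\ \ (4<p\le\infty),\quad
\|\nabla z\|_{L^4}\lesssim1,\quad
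\|\nabla z\|_{L^p}\lesssim1\ \ (r=1,\ 4\le p<4\kappa), \label{zLp}
\end{align}
and $\|\nabla z\|_{L^\infty}\lesssim1$ if $d=\infty$. If $d=1$, then
$|H[z]|\lesssim|z|^5+|z|^4|\nabla z|$. If $d\ge2$, then
$|H[z]|\lesssim|z|^5+|\nabla z|^5+|\nabla z|^{\max(d,5)}$, where
$\max(d,5)<4\kappa$ and the last term is omitted for $d=\infty$. Hence
$\|H[z]\|_{L^1}\lesssim1$. By \eqref{Ytriv},
$\|P_\lambda H[z]\|_{Y_\lambda}\lesssim\lambda^{n/2}$, which is summable
over $\lambda\le1$.

For $\lambda>1$ we fix an integer $j>s+n/2$ and write
$H[z]=\sum_{N\ge1}H_N$, where
\[
H_1=H[z_{\le1}],\qquad
H_N=\int_0^1\partial_\theta H[z_{\le N/2}+\theta z_N]\,d\theta\quad(N>1).
\]
All derivatives of $z_{\le1}$ are bounded in $L^5\cap L^\infty$. So
$\|\nabla^jH_1\|_{L^1}\lesssim1$ and
$\|P_\lambda H_1\|_{Y_\lambda}\lesssim\lambda^{n/2-j}$, which is
acceptable. For $N>1$ put
\[
\tilde z_K=\sum_{|\alpha|\le j+1}K^{-|\alpha|}|\partial^\alpha z_K|,
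\qquad W_i=\sum_{K\le N}K^i\tilde z_K\ \ (i=0,1),\qquad W=W_0+W_r .
\]
Then $W_0\lesssim1$ and $W_1\le NW_0$. The function
$\zeta=z_{\le N/2}+\theta z_N$ satisfies
$|\partial^\alpha\zeta|\lesssim N^{|\alpha|}W_0$ and
$|\partial^\alpha\nabla\zeta|\lesssim N^{|\alpha|}W_1$ for
$|\alpha|\le j$. We assert that
\begin{align}
|\partial^\alpha H_N|\lesssim N^{|\alpha|+1}\tilde z_N(W^2+W^l),\quad
|\alpha|\le j, \label{Meyer}
\end{align}
where $l=\kappa$ if $\kappa<\infty$, and $l=2$ otherwise. For $d=\infty$
this follows from the chain rule, because $W\lesssim1$ and $H'$ vanishes
to second order. For $d<\infty$, $H$ is a sum of terms
$G_\gamma(z)(\nabla z,\nabla\bar z)^\gamma$ with $|\gamma|\le d$ and
$G_\gamma$ vanishing to order $\max(5-|\gamma|,0)$. When
$\partial_\theta$ falls on $G_\gamma$ and $\gamma\ne0$, we use
$W_1\le NW_0$ once. Every term is then bounded by
$N^{|\alpha|+1}\tilde z_NW_0^iW_1^{i'}$ with $i+i'\ge2$ and
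$i'\le d-1$. This gives \eqref{Meyer}.

We expand the powers of $W$ in \eqref{Meyer}, multiply by
$v\in X_\lambda$, and apply Lemma \ref{bil} to the pairs $(N,K_2)$ and
$(\lambda,K_1)$ as in Step 1. With $\beta'_K=(1+K)^rb_K$ we find
\[
\|\partial^\alpha H_N\|_{Y_\lambda}\lesssim N^{|\alpha|+1}
(N\lambda)^{-1/2}a_N\big(\Gamma_2(\beta')+\Gamma_l(\beta')\big).
\]
The last factor is bounded by Lemma \ref{trace}, \eqref{env} and the
fact that $b_K\lesssim K^{n/2}$ for $K\le1$. Using $|\alpha|=0$ or
$|\alpha|=j$, we arrive at
\[
\lambda^s\|P_\lambda H_N\|_{Y_\lambda}\lesssim
\min(1,N/\lambda)^j(\lambda/N)^{s-1/2}\,N^sa_N .
\]
Since $0<s-1/2<j$, Young's inequality gives \eqref{claim}. \epf

\noindent{\bf Proof of Theorems \ref{GWP} and \ref{GWP-hom}.}
For a time interval $I$ and a simple $u$, put
$\mathscr D_Iu=\A(1_IF[u])$. Since $\|1_If\|_\Y\le\|f\|_\Y$,
\eqref{linX} and \eqref{NL} show that $\mathscr D_I$ extends continuously
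to $\X$. Uniformly in $I$ we have
\begin{align}
\|\mathscr D_Iu-\mathscr D_Iv\|_\X\le C\varrho^2\|u-v\|_\X,\qquad
\|u\|_\X,\|v\|_\X\le\varrho\le1. \label{contr}
\end{align}
Applying $\ii\partial_t+\Delta_\pm$ to $\mathscr D_\R u^{(j)}$, we see
that $F[u^{(j)}]$ converges in the sense of distributions. This limit is
the meaning of $F[u]$ for $u\in\X$. It is the pointwise expression when
$u\in C_tH^\infty$. The same is true for all $u\in\X$ in Theorem
\ref{GWP} when $d\ge2$, by the estimates leading to \eqref{zLp}. A
function $u\in\X$ solves \eqref{NLS} with $S(-t)u(t)|_{t=t_0}=\varphi$
if and only if
\begin{align}
u=S(t)\varphi-\ii\mathscr D_\R u. \label{int}
\end{align}

{\it Existence.} By \eqref{linX} and \eqref{contr}, if
$\|\varphi\|_E\le\delta$ and $\delta$ is small, the right hand side of
\eqref{int} is a contraction on $\{\|u\|_\X\le2C\delta\}$. The fixed
point is Lipschitz in $\varphi$. The choice $t_0=0$, $\varphi=u_0$ solves
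the Cauchy problem, and $u_\pm$ exist because $u\in\X$. The choice
$t_0=-\infty$, $\varphi=u_-$ gives the scattering operator.

{\it Uniqueness.} Let $u\in\X$, of any size, solve the equation on
$(t_0,T_1)$ with the data $\varphi$. For $t_0<T<T_1$ put
$I=(t_0,T)$ and $u^T=S(t)\varphi-\ii\mathscr D_Iu$. Then $u^T=u$ on $I$.
As $\mathscr D_Iu$ depends only on $u|_I$, we have
$u^T=S(t)\varphi-\ii\mathscr D_Iu^T$.

The map $T\mapsto\mathscr D_Iu\in\X$ is continuous and tends to $0$ as
$T\to t_0$. For simple $u$ this follows from $F[u]\in L^{4/3}$,
\eqref{Ytriv} and dominated convergence in $\e$. For general $u$ it
follows by approximation, which is uniform in $T$. As long as
$\|u^T\|_\X\le1$, we have $\|u^T\|_\X\le C\delta+C\|u^T\|_\X^3$. By
continuity, $\|u^T\|_\X\le2C\delta$ for all $T$. Thus $u^T$ is the unique
fixed point of $v\mapsto S(t)\varphi-\ii\mathscr D_Iv$ in that ball, and
$u|_I$ is determined by $\varphi$. Times before $t_0$ are treated
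alike.

Finally, let $u\in C([0,T],H^\infty)$ be a solution. Then
$f=1_{[0,T]}F[u]$ and all its spatial derivatives lie in
$L^1\cap L^{4/3}$, so $\|f\|_\Y<\infty$ by \eqref{Ytriv}. Hence $u$ is
the restriction of $S(t)u_0-\ii\A f\in\X$, and the preceding argument
applies. \epf

\section{Proof of Theorem \ref{ILL}}\label{sec-ill}

In this section $F$ is entire and vanishes to second order at the
origin. We assume $s>r$, where $r=1$, or $r=0$ and $F$ is affine in the
gradient. For $\phi$ with $\hat\phi\in C_c^\infty(\R^n)$ we introduce the
Schwartz functions and the line integral
\[
V_j=\frac{\partial F}{\partial u_{x_j}}[\phi],\qquad
\tilde V_j=\frac{\partial F}{\partial\bar u_{x_j}}[\phi],\qquad
\mathcal M_F(\phi)=\re\int_\R V_1(y,0)\,dy .
\]
We first solve the equation during the time that a wave of frequency
$\lambda$ needs to cross the profile $\phi$.

\begin{lem}\label{CK}
Let $T>0$, $\omega=\pm1$ and $\hat\phi,\hat A\in C_c^\infty$. There is a
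solution $u^0\in C^1([0,t_1],H^\infty)$, $t_1>0$, with data $\phi$. For
large $\lambda$ there is also a solution
$u^0+w\in C([0,T/\lambda],H^\infty)$ with
$w(0)=\lambda^{-s}Ae^{\ii\omega\lambda x_1}$. Uniformly on
$[0,T/\lambda]$, as $\lambda\to\infty$,
\begin{gather}
\lambda\|w\|_2+\|\nabla w\|_2=O(\lambda^{1-s}), \label{w1}\\
\Big\|\ii w_t+\Delta_\pm w-\sum_j(V_j\partial_jw
+\tilde V_j\partial_j\bar w)\Big\|_2=o(\lambda^{1-s}). \label{w2}
\end{gather}
\end{lem}

\pf Let $\gamma(t,\xi)\ge0$ be even and subadditive in $\xi$, and put
\[
\|f\|_\gamma=\big\|\,\|e^{\gamma(t,\xi)}\hat f(t,\xi)\|_{L^\infty_t}
\big\|_{L^1_\xi\cap L^2_\xi}.
\]
By Young's inequality this defines a Banach algebra. The norm is
invariant under conjugation and controls
$L^\infty_t(L^2_x\cap L^\infty_x)$. We take $t_0=0$ in $\A$.

First let $\gamma_0=(2-t/t_1)|\xi|$ on $[0,t_1]$. Since
$|\xi|\int_0^te^{-(t-\tau)|\xi|/t_1}d\tau\le t_1$, we have
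$\|(1+|D|)\A f\|_{\gamma_0}\le2t_1\|f\|_{\gamma_0}$. Moreover,
$\|(1+|D|)S(t)\phi\|_{\gamma_0}$ is bounded independently of $t_1$. For
small $t_1$ the contraction principle yields $u^0$. It is smooth because
$\gamma_0\ge|\xi|$.

Next, for a constant $\Lambda$ to be chosen, let
\[
\gamma=\Lambda(2T/\lambda-t)(|\xi|+\lambda)\ \text{ on }[0,T/\lambda],
\qquad\|w\|_*=\|(\lambda+|D|)w\|_\gamma .
\]
The same computation gives $\|\A f\|_*\le\Lambda^{-1}\|f\|_\gamma$.
Also $\|S(t)w(0)\|_*\le C_1\lambda^{1-s}$ with $C_1=C_1(\Lambda,T,A)$.
For $\lambda\ge2\Lambda T$ we have
$\gamma(t,\xi+\xi')\le\gamma(t,\xi)+|\xi'|$. Hence
$\|fg\|_\gamma\lesssim\|f\|_{\gamma_0}\|g\|_\gamma$, uniformly in
$\Lambda$ and $\lambda$.

We expand $F[u^0+w]-F[u^0]$ in powers of
$(w,\bar w,\nabla w,\nabla\bar w)$. Since $F$ is entire, all the
coefficients act on $\|\cdot\|_\gamma$ with a common bound that depends
only on $F$ and $\phi$. The linear part is thus bounded by
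$C_\phi\|w\|_*$. In the other terms, each additional factor costs
$\lambda^{r-1}\|w\|_*$; here we use that for $r=0$ at most one factor is
differentiated. On the ball $\|w\|_*\le2C_1\lambda^{1-s}$, their sum
therefore has Lipschitz constant $O(\lambda^{r-s})=o(1)$ from
$\|\cdot\|_*$ to $\|\cdot\|_\gamma$. With $\Lambda=4C_\phi+1$ and
$\lambda$ large, the map
\[
w\mapsto S(t)w(0)-\ii\A\big(F[u^0+w]-F[u^0]\big)
\]
is a contraction on this ball. Its fixed point is smooth, since
$\gamma\ge\Lambda T|\xi|/\lambda$, and satisfies \eqref{w1}.

The error in \eqref{w2} has three parts. The nonlinear terms are
$O(\lambda^{r-s}\lambda^{1-s})$. The undifferentiated linear terms are
$O(\lambda^{-s})$. Replacing $u^0(t)$ by $\phi$ in the remaining
coefficients costs $O(\lambda^{-1}\lambda^{1-s})$. \epf

\begin{prop}\label{amp}
There are $c,C>0$, depending only on $n$ and $s$, with the following
property. For $\hat\phi\in C_c^\infty$ and $\eta>0$ there is a solution
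$u\in C([0,t_*],H^\infty)$, $0<t_*<\eta$, such that
\[
\|u(0)-\phi\|_{B^s_{2,1}}\le C\eta,\qquad
\|u(t_*)\|_{B^s_{2,\infty}}\ge c\,\eta\,e^{|\mathcal M_F(\phi)|/2}.
\]
\end{prop}

\pf Choose $\omega=\pm1$ with
$\omega\mathcal M_F(\phi)=|\mathcal M_F(\phi)|=:\mathcal M$, and put
$\mathbf v=(2\omega\varepsilon_1,0,\dots,0)$. If $T$ is large, then
\[
\omega\re\int_0^TV_1(x+\tau\mathbf v)\,d\tau>\mathcal M/2-1
\]
for $x$ near $-T\mathbf v/2$. Let $B(\tau,x)$ solve
\begin{align}
B_\tau+\mathbf v\cdot\nabla B+\omega\bar V_1B=0, \label{transport}
\end{align}
where $B(T)\in C_c^\infty$ is supported near $T\mathbf v/2$ and
$\|B(T)\|_2=1$. Integration along the characteristics gives
$\|B(0)\|_2>e^{\mathcal M/2-1}$. So there is $A$ with
$\hat A\in C_c^\infty$, $\|A\|_2=\eta$ and
$|\langle A,B(0)\rangle|>\eta e^{\mathcal M/2-1}$. Let $u=u^0+w$ be given
by Lemma \ref{CK}, and let $t_*=T/\lambda$. The bound on $u(0)-\phi$
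holds for large $\lambda$.

Put $\Phi_\pm=\pm\omega\lambda x_1-\varepsilon_1\lambda^2t$,
$\Psi=B(\lambda t,x)e^{\ii\Phi_+}$ and $G=\ii w_t+\Delta_\pm w$. Then
\begin{gather}
\frac d{dt}\langle w,\Psi\rangle
=\langle w,\Psi_t-\ii\Delta_\pm\Psi\rangle-\ii\langle G,\Psi\rangle,
\label{test}\\
\Psi_t-\ii\Delta_\pm\Psi=\big(\lambda(B_\tau+\mathbf v\cdot\nabla B)
-\ii\Delta_\pm B\big)e^{\ii\Phi_+}. \nonumber
\end{gather}
By \eqref{w1}, \eqref{w2} and an integration by parts,
\[
-\ii\langle G,\Psi\rangle=\omega\lambda\langle w,\bar V_1\Psi\rangle
+\omega\lambda e^{2\ii\varepsilon_1\lambda^2t}\,\overline{Z(t)}
+o(\lambda^{1-s}),\qquad
Z(t)=\langle w,\tilde V_1\bar Be^{\ii\Phi_-}\rangle .
\]
Using \eqref{transport}, we conclude that
\[
\frac d{dt}\langle w,\Psi\rangle
=\omega\lambda e^{2\ii\varepsilon_1\lambda^2t}\,\overline{Z(t)}
+o(\lambda^{1-s}).
\]
We have $Z=O(\lambda^{-s})$. The identity \eqref{test} with the test
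function $\tilde V_1\bar Be^{\ii\Phi_-}$ shows that
$Z'=O(\lambda^{1-s})$. After an integration by parts in $t$, the
oscillating term contributes $O(\lambda^{-1-s})$ to the integral over
$[0,t_*]$. Since $u^0$ is bounded in $H^\infty$, we also have
$\langle u^0,\Psi\rangle=o(\lambda^{-s})$. Therefore
\[
\langle u(t_*),\Psi(t_*)\rangle
=\lambda^{-s}\big(\langle A,B(0)\rangle+o(1)\big).
\]
For large $\lambda$ we have
$\|\Psi(t_*)\|_{B^{-s}_{2,1}}\le C\lambda^{-s}$ with $C=C(n,s)$. The
lower bound follows by duality. \epf

\noindent{\bf Proof of Theorem \ref{ILL}.}
It suffices to find an entire $F_0\in\mathcal F(m,M,d)$ and functions
$\phi_J$ with $\hat\phi_J\in C_c^\infty$ such that
\begin{align}
\|\phi_J\|_{B^s_{2,q}}\to0,\qquad\mathcal M_{F_0}(\phi_J)\to\infty
\quad(J\to\infty). \label{seq}
\end{align}
Indeed, $\mathcal M_F(\phi)$ is real linear in $F$. So the $F$ for which
$\mathcal M_F(\phi_J)$ is bounded form a proper subspace. For every other
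$F$, Proposition \ref{amp} gives \eqref{inflation}.

Choose $g\ge0$ on $\R$ with $g(0)>0$ and $\hat g\in C_c^\infty(-1,1)$.
Choose real functions $h_0,h_1$ on $\R^{n-1}$ with
$\hat h_i\in C_c^\infty(\{1<|\xi'|<2\})$, such that $h_0$ is even, $h_1$
is odd, and $h_0(0)=\partial_{x_2}h_1(0)=1$. Put $\eta_J=1/\log J$.

If $m=1$, we take $F_0=uu_{x_1}$ and
$\phi_J=\eta_JJ^{-1/2}g(x_1/J)h_0(x')$. Then
$\|\phi_J\|_{B^s_{2,q}}\lesssim\eta_J$ and
$\mathcal M_{F_0}(\phi_J)=\eta_JJ^{1/2}\int g$, so \eqref{seq} holds.

Now let $m\ge2$. Since $B^{s^*}_{2,\infty}\subset B^s_{2,1}$ for $s<s^*$,
we only need \eqref{seq} for $s=s^*$ and $q_\kappa<q\le\infty$. Put
$g_j=g$ if $\kappa=2$, and $g_j(y)=2^{j/\kappa}g(2^jy)$ if $\kappa\ge3$.
Define
\[
\phi_J=\eta_J\Big(r\,g(x_1)h_0(x')
+J^{-1/q}\sum_{j=1}^J2^{-rj}g_j(x_1)h_r(2^jx')\Big).
\]
The $j$-th term of the sum has its Fourier support in
$\{2^j\le|\xi|\le2^{j+2}\}$, and its $L^2$ norm is a constant multiple of
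$2^{-js^*}$. Hence $\|\phi_J\|_{B^{s^*}_{2,q}}\lesssim\eta_J$. Let
$\Omega_J=\eta_JJ^{-1/q}\sum_{j=1}^Jg_j\ge0$. On the line $x'=0$ we have
$\phi_J=\Omega_J$ if $r=0$. If $r=1$, we have $\phi_J=\eta_Jg$ and
$\partial_2\phi_J=\Omega_J$ there. We take
\[
F_0=f(u)u_{x_1}\quad(r=0),\qquad
F_0=u^kf(u_{x_2})u_{x_1}\quad(r=1),
\]
with $f$ and $k$ chosen as follows. If $\kappa=\infty$, let
$f(z)=z^m\exp(e^z)$ and $k=0$. If $\kappa<\infty$ and $r=0$, let
$f(z)=z^M$ and $k=0$. If $\kappa<\infty$ and $r=1$, let $f(z)=z^{d-1}$
and $k=\max(m+1-d,0)$. Then $F_0\in\mathcal F(m,M,d)$ and
\[
\mathcal M_{F_0}(\phi_J)=\int_\R(\eta_Jg)^kf(\Omega_J)\,dy .
\]

{\it Case} 1. $\kappa=2$. Here $\Omega_J=\eta_JJ^{1-1/q}g$ with $q>1$,
and $f(z)$ is $z$ or $z^2$. So the integral tends to infinity.

{\it Case} 2. $3\le\kappa<\infty$. Here $f(z)=z^\kappa$. We have
$(\sum g_j)^\kappa\ge\sum g_j^\kappa$ and $\int g^kg_j^\kappa\gtrsim1$
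uniformly in $j$. The integral is thus at least
$c\,\eta_J^{k+\kappa}J^{1-\kappa/q}$, which tends to infinity since
$q>\kappa$.

{\it Case} 3. $\kappa=\infty$. For $|y|\le c2^{-J}$ we have
$\Omega_J\ge c\,\eta_JJ^{1-1/q}$. The integral is at least
$c2^{-J}f(c\,\eta_JJ^{1-1/q})$, which tends to infinity since $q>1$.

This proves \eqref{seq} and the theorem. \epf

\end{document}
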